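\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for the 2d singular Hartree equation]
{Uniqueness and stability of standing waves for the 2d Hartree equation with a point interaction}
\author{Claude}
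\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the focusing Hartree equation in the plane, with a point interaction and an arbitrary radially non-increasing, locally integrable convolution potential vanishing at infinity. We prove that at every admissible frequency there is exactly one positive standing wave profile. It is non-degenerate, it is the only ground state both at fixed frequency and at fixed mass, and its mass increases strictly with the frequency. The corresponding uniqueness and non-degeneracy statements hold without the point interaction too. For the potentials considered by Georgiev, Michelangeli, and Scandone, we also show that all these standing waves are orbitally stable, and that global well-posedness needs no smallness of the data. The main point is that in two dimensions the renormalised kinetic energy is convex along the height interpolation of Delgadino, Yan, and Yao.
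\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This paper is concerned with the focusing Hartree equation
\begin{equation}\label{eq:H}
\ii\partial_t\psi=-\Delta_\alpha\psi-(w*|\psi|^2)\psi
\end{equation}
on $\R^2$, where $-\Delta_\alpha$ is the Laplacian with a point interaction at the origin. It models an attractive Bose gas in the presence of an impurity. Its standing waves $e^{\ii\lambda t}u$ are given by the solutions to
\begin{equation}\label{eq:S}
-\Delta_\alpha u+\lambda u=(w*|u|^2)u\,.
\end{equation}

Georgiev, Michelangeli, and Scandone \cite{GMS} studied \eqref{eq:H} for non-negative, radially non-increasing $w\in L^{p_1}+L^{p_2}$, with $p_1,p_2\in[1,\infty)$. They proved that ground states exist and are, up to a phase, positive, radial, and decreasing. They also proved local well-posedness in the energy space, and global existence under a smallness condition on the mass when $\min\{p_1,p_2\}=1$. Their results do not say how many ground states there are, whether other positive solutions exist, or whether the standing waves are stable. Existence results for related non-local models can be found in \cite{dPR1,dPR2}. When the non-linearity is a local power, ground states were constructed in \cite{ABCT,FGI}, their stability was decided for extreme frequencies in \cite{FGI}, and their uniqueness and non-degeneracy were proved by Fukaya \cite{Fukaya} with ODE methods.

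For a non-local equation, uniqueness is delicate even without the point interaction. The classical theorems of Lieb \cite{Lieb} and Lenzmann \cite{Lenzmann} concern the Newtonian potential. Very recently, Fan, Li, and Zhang \cite{FLZ} proved uniqueness and non-degeneracy for the ordinary Laplacian and all Riesz potentials in the energy sub-critical range; see also \cite{XZZ}. These proofs use the homogeneity of the potential. To our knowledge no uniqueness theorem was available for general $w$, nor for the Hartree equation with a point interaction. Here we obtain one for the whole class of \cite{GMS}.

We first fix the setting; see \cite[Chapter I.5]{AGHH} and \cite{ABCT}. For $\alpha\in\R$ and $\omega>0$ let
\[
\cG_\omega(x):=\frac{K_0(\sqrt\omega|x|)}{2\pi}\,,\quad
\beta_\alpha(\omega):=\alpha+\frac{\gamma}{2\pi}+\frac1{2\pi}\log\frac{\sqrt\omega}{2}\,,\quad
e_\alpha:=-4e^{-2(2\pi\alpha+\gamma)}\,,
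\]
where $\gamma$ is Euler's constant. Thus $(\omega-\Delta)\cG_\omega=\delta$. The energy space $H^1_\alpha$ consists of the functions $v=f+q\,\cG_\omega$ with $f\in H^1(\R^2)$ and $q\in\mathbb C$. The \emph{charge} $q=q_v$ does not depend on $\omega$, and the quadratic form of $-\Delta_\alpha$ is given by
\begin{equation}\label{eq:form}
(-\Delta_\alpha)[v]+\omega\|v\|_{L^2}^2=\|\nabla f\|_{L^2}^2+\omega\|f\|_{L^2}^2+\beta_\alpha(\omega)|q|^2\,.
\end{equation}
The operator domain $H^2_\alpha$ is defined by the conditions $f\in H^2(\R^2)$ and $f(0)=\beta_\alpha(\omega)q$, and there $(\omega-\Delta_\alpha)v=(\omega-\Delta)f$. The spectrum is $\{e_\alpha\}\cup[0,\infty)$, and $e_\alpha$ is a simple eigenvalue with eigenfunction $\cG_{|e_\alpha|}$. For $\omega>|e_\alpha|$ we have $\beta_\alpha(\omega)>0$, and the resolvent
\begin{equation}\label{eq:res}
\sR_\omega g:=(\omega-\Delta_\alpha)^{-1}g=\cG_\omega*g+\beta_\alpha(\omega)^{-1}\langle g,\cG_\omega\rangle\,\cG_\omega
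\end{equation}
has a strictly positive kernel. For such $\omega$ we write $\|v\|_\omega^2$ for \eqref{eq:form}. These norms are all equivalent, and $\|v\|_{H^1_\alpha}:=\|v\|_{1-e_\alpha}$. The value $\alpha=\infty$ stands for the ordinary Laplacian: then $e_\infty:=0$, and all terms containing $q$ or $\beta_\alpha$ are omitted.

Our assumption on the potential is:
\begin{equation}\label{eq:W}
\begin{array}{c}
\text{\emph{$w\in L^1_{\mathrm{loc}}(\R^2)$ is radial, non-increasing, not identically zero,}}\\
\text{\emph{and tends to zero at infinity.}}
\end{array}
\end{equation}
The class of \cite{GMS} consists of those $w$ in \eqref{eq:W} that belong to $L^1+L^p$ for some $p<\infty$. Set
\[
\cM(v):=\|v\|_{L^2}^2\,,\qquad \cD(v):=\int_{\R^2}(w*|v|^2)|v|^2\,\ud x\,,
\]
and define the energy and the Weinstein functional by
\[
\cE(v):=\tfrac12(-\Delta_\alpha)[v]-\tfrac14\cD(v)\,,\qquad
\cW_\lambda(v):=\frac{\|v\|_\lambda^2}{\cD(v)^{1/2}}\,.
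\]
The ground states of \cite{GMS} are the minimisers of $\cW_\lambda$. A \emph{positive solution} is a non-zero, non-negative weak solution $u\in H^1_\alpha$ to \eqref{eq:S}; when $\alpha=\infty$ we also require $\lambda>0$. The linearisation at $u$ consists of the two operators
\[
L_-:=-\Delta_\alpha+\lambda-w*u^2\,,\qquad L_+\varphi:=L_-\varphi-2u\,\big(w*(u\varphi)\big)\,,
\]
acting on real functions and defined through their quadratic forms $L_\pm[\cdot]$ on $H^1_\alpha$.

\begin{theorem}\label{th:main}
Let $\alpha\in\R$ and let $w$ satisfy \eqref{eq:W}. Equation \eqref{eq:S} has no positive solution if $\lambda\leqslant|e_\alpha|$, and exactly one, $Q_\lambda$, if $\lambda>|e_\alpha|$. Moreover:
\begin{itemize}
\item[(i)] $Q_\lambda$ belongs to $H^2_\alpha$, is radial and strictly decreasing, and has positive charge. The minimisers of $\cW_\lambda$ are exactly the non-zero multiples of $Q_\lambda$.
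\item[(ii)] The map $\lambda\mapsto Q_\lambda\in H^1_\alpha$ is smooth. The mass $M(\lambda):=\cM(Q_\lambda)$ satisfies $M'>0$ and maps $(|e_\alpha|,\infty)$ onto $(0,\infty)$.
\item[(iii)] The minimisers of $\cE$ on $\{\cM=M(\lambda)\}$ are exactly the functions $e^{\ii\theta}Q_\lambda$, $\theta\in\R$.
\item[(iv)] At $Q_\lambda$, the operator $L_+$ has Morse index one and trivial kernel. There is $c>0$ such that $L_\pm[\varphi]\geqslant c\|\varphi\|^2_{H^1_\alpha}$ for all real $\varphi\in H^1_\alpha$ with $\varphi\perp Q_\lambda$.
\end{itemize}
\end{theorem}

Monotonicity of $w$ cannot be dropped: see Remark \ref{rem:sharp}. The same proof gives the following result for the ordinary Laplacian, which for $w(x)=|x|^{-\eta}$ is contained in \cite{FLZ}.

\begin{theorem}\label{th:free}
Let $\alpha=\infty$, $\lambda>0$, and let $w$ satisfy \eqref{eq:W}. Up to translations, \eqref{eq:S} has exactly one positive solution $Q_\lambda$, which is radial and strictly decreasing. The operator $L_+$ has Morse index one and kernel $\mathrm{span}\{\partial_1Q_\lambda,\partial_2Q_\lambda\}$. The map $\lambda\mapsto Q_\lambda\in H^1$ is smooth, and $\frac{\ud}{\ud\lambda}\cM(Q_\lambda)>0$.
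\end{theorem}

Our last result concerns the evolution, for the potentials of \cite{GMS}.

\begin{theorem}\label{th:dyn}
Let $\alpha\in\R$, and let $w\in L^1+L^p$, for some $p\in[1,\infty)$, satisfy \eqref{eq:W}.
\begin{itemize}
\item[(i)] For every $\psi_0\in H^1_\alpha$, of arbitrary mass, the solution $\psi$ to \eqref{eq:H} with $\psi(0)=\psi_0$ is global and bounded in $H^1_\alpha$.
\item[(ii)] For every $\lambda>|e_\alpha|$ there are $\eps_0,C>0$ such that $\|\psi_0-Q_\lambda\|_{H^1_\alpha}\leqslant\eps_0$ implies
\[
\sup_{t\geqslant0}\,\inf_{\theta\in\R}\|\psi(t)-e^{\ii\theta}Q_\lambda\|_{H^1_\alpha}\leqslant C\|\psi_0-Q_\lambda\|_{H^1_\alpha}\,.
\]
\end{itemize}
\end{theorem}

Part (i) is elementary: it follows from the familiar splitting of $w$ into a small $L^1$ part and a bounded part, as in \cite{Cazenave}. Part (ii) follows from Theorem \ref{th:main}(iv) by Weinstein's method \cite{Weinstein}.

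Let us describe the idea behind uniqueness. For a radially decreasing $v$, let $h(m)$ be the height above which the graph of $v^2$ encloses the mass $m$. Delgadino, Yan, and Yao \cite{DYY} introduced the linear interpolation of height functions in order to study aggregation--diffusion equations, and discovered that $\cD$ is concave along it. The same interpolation was applied to non-local seminorms in \cite{DV}. It was also used, very recently, to convexify the kinetic energy for fractional Schr\"odinger equations on the line \cite{JZZ}. Our starting point is that in the plane, for regular $v$,
\[
\int_{\R^2}|\nabla v|^2\,\ud x=\pi\int_0^{\cM(v)}\frac{|h'|^3}{h\,h''}\,\ud m\,,
\]
and that $(X,Y,Z)\mapsto X^3/(YZ)$ is convex for positive arguments. With a point interaction this integral diverges. However, $q_v^2$ depends linearly on $h$, and renormalisation produces the term $\frac1{4\pi}q_v^2\log q_v^2$, which is again convex. These remarks serve only as a guide. What we prove and use is an exact identity (Proposition \ref{pr:key}), which writes the energy difference between a competitor and a positive solution as a sum of three non-negative terms.

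Sections \ref{sec:prelim}--\ref{sec:structure} contain preliminaries, existence, and the symmetry of positive solutions. The energy identity is proved in Section \ref{sec:key}. Uniqueness and non-degeneracy are deduced in Sections \ref{sec:unique} and \ref{sec:nondeg}, and Theorem \ref{th:dyn} in Section \ref{sec:dyn}.

As for notation, $B_r$ is the disc of radius $r$ centred at the origin, and $\langle\cdot,\cdot\rangle$ and $\perp$ refer to $L^2(\R^2)$. Radial functions are identified with their profiles, and $|v|^*$ is the symmetric decreasing rearrangement of $|v|$. Unless stated otherwise, $\alpha\in\R\cup\{\infty\}$ and $w$ satisfies \eqref{eq:W}.

\section{Preliminary properties of $-\Delta_\alpha$ and of the non-linearity}\label{sec:prelim}

Write $w_R:=w\one_{B_R}$ and $w^R:=w-w_R$. Then $w_R\in L^1$ and $w^R\in L^\infty$, with $\|w_R\|_{L^1}\to0$ as $R\to0$ and $\|w^R\|_{L^\infty}\to0$ as $R\to\infty$. Since $w$ is positive near the origin, $\cD(v)>0$ for $v\ne0$.

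By \eqref{eq:form}, $H^1_\alpha$ embeds into $L^p$ for $2\leqslant p<\infty$, and the embedding is locally compact. The Young and H\"older inequalities then show that $(v_1,v_2,v_3)\mapsto(w*(v_1v_2))v_3$ is bounded from $(H^1_\alpha)^3$ to $L^2$. In particular, weak solutions to \eqref{eq:S} belong to $H^2_\alpha$.

\begin{lemma}\label{le:basic}
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $C_\eps$ such that
\[
\cD(v)\leqslant\eps\,\cM(v)\|v\|^2_{H^1_\alpha}+C_\eps\,\cM(v)^2\qquad\forall v\in H^1_\alpha\,.
\]
\item[(ii)] If $v\in H^1_\alpha$, then $|v|,|v|^*\in H^1_\alpha$. Neither $v\mapsto|v|$ nor $v\mapsto|v|^*$ increases $(-\Delta_\alpha)[v]$ or decreases $\cD(v)$.
\item[(iii)] If $v_n=|v_n|^*$ and $v_n\rightharpoonup v$ in $H^1_\alpha$, then $\cD(v_n)\to\cD(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\omega_0\geqslant1$ with $\beta_\alpha(\omega_0)\geqslant1$. For $\omega\geqslant\omega_0$, the bound $\|f\|_{L^4}^2\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}$ and the scaling of $\cG_\omega$ give $\|v\|_{L^4}^2\lesssim\omega^{-1/2}\|v\|_\omega^2$. Choosing $\omega=\omega_0\|v\|_{H^1_\alpha}^2/\cM(v)$ we obtain $\|v\|_{L^4}^4\lesssim\cM(v)\|v\|^2_{H^1_\alpha}$, as in \cite{GMS}. Now use
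\[
\cD(v)\leqslant\|w_R\|_{L^1}\|v\|_{L^4}^4+\|w^R\|_{L^\infty}\cM(v)^2
\]
with $R$ small.

(ii) By the spectral theorem, $\omega\big(\cM(v)-\omega\langle\sR_\omega v,v\rangle\big)$ tends as $\omega\to\infty$ to $(-\Delta_\alpha)[v]$ if $v\in H^1_\alpha$, and to $+\infty$ if $v\in L^2\setminus H^1_\alpha$. By \eqref{eq:res} and the Riesz and Hardy--Littlewood rearrangement inequalities \cite[Chapter 3]{LL}, neither map decreases $\langle\sR_\omega v,v\rangle$. The claim on $\cD$ is the Riesz inequality.

(iii) We have $v_n(x)\lesssim|x|^{-1}$ uniformly in $n$, so local compactness gives $v_n\to v$ in $L^4$. Hence the contribution of $w_R$ converges, while that of $w^R$ is uniformly small for large $R$.
\end{proof}

\begin{lemma}\label{le:compact}
Let $0\leqslant u\in H^1_\alpha$, $V:=w*u^2$, and $\sK\varphi:=V\varphi+2u\,(w*(u\varphi))$.
\begin{itemize}
\item[(i)] The forms $\langle V\varphi,\varphi\rangle$ and $\langle\sK\varphi,\varphi\rangle$ are weakly sequentially continuous on $H^1_\alpha$.
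\item[(ii)] For $\lambda>0$, the operator $\varphi\mapsto\cG_\lambda*\sK\varphi$ is compact on $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The part of $V$ or $\sK$ coming from $w^R$ has norm at most $3\|w^R\|_{L^\infty}\cM(u)$ on $L^2$. We may therefore assume $w\in L^1$, so that $V\in L^2$. If $\varphi_n\rightharpoonup0$ in $H^1_\alpha$, then $|\varphi_n|^2\rightharpoonup0$ and $u\varphi_n\to0$ in $L^2$, which gives (i). The operator in (ii) has kernel
\[
\cG_\lambda(x-y)V(y)+2\int_{\R^2}w(z)\,\cG_\lambda(x-y-z)\,u(y+z)\,u(y)\,\ud z\,.
\]
By Minkowski's inequality its Hilbert--Schmidt norm is at most $3\|w\|_{L^1}\|\cG_\lambda\|_{L^2}\|u\|_{L^4}^2$.
\end{proof}

\section{Existence of ground states}\label{sec:exist}

If $\alpha\in\R$ and $u$ is a positive solution, pairing \eqref{eq:S} with $\cG_{|e_\alpha|}$ gives
\[
(\lambda+e_\alpha)\langle u,\cG_{|e_\alpha|}\rangle=\langle(w*u^2)u,\cG_{|e_\alpha|}\rangle>0\,.
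\]
So positive solutions exist only for $\lambda>|e_\alpha|$. Part (i) of the next statement is essentially in \cite{GMS}.

\begin{proposition}\label{pr:exist}
\begin{itemize}
\item[(i)] For $\lambda>|e_\alpha|$, $\cW_\lambda$ has a minimiser, and every minimiser is a multiple of a positive solution to \eqref{eq:S}. Minimising sequences with $v_n=|v_n|^*$ and $\cD(v_n)=1$ are relatively compact in $H^1_\alpha$.
\item[(ii)] For $\alpha\in\R$ and $M>0$, $\cE$ has a minimiser on $\{\cM=M\}$. Every minimiser is, up to a constant phase, a positive solution for some $\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{le:basic}(ii), both problems admit symmetric decreasing minimising sequences. In (i) we normalise $\cD(v_n)=1$. The sequence is then bounded, and by Lemma \ref{le:basic}(iii) any weak limit $v$ has $\cD(v)=1$. Hence $v$ is a minimiser and $\|v_n\|_\lambda\to\|v\|_\lambda$, so the convergence is strong.

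In (ii), minimising sequences are bounded by Lemma \ref{le:basic}(i). The infimum $E$ is negative, as one sees by testing with the eigenfunction of $-\Delta_\alpha$. The form $(-\Delta_\alpha)[\cdot]$ is weakly lower semi-continuous, being the sum of a non-negative form and one of rank one. So a weak limit $v$ satisfies $\cE(v)\leqslant E<0$ and $0<\cM(v)\leqslant M$. For $s>1$ we have $\cE(sv)<s^2\cE(v)<E$, which excludes $\cM(v)<M$.

Finally, let $v$ be any minimiser, normalised in case (i) by $\|v\|_\lambda^2=\cD(v)$. Then $|v|$ is a minimiser too, with the same values of $\cM$, $\cD$, and $(-\Delta_\alpha)[\cdot]$. Both functions therefore solve \eqref{eq:S} with the same $\lambda$, and $\lambda>|e_\alpha|$ because $|v|$ is a positive solution. With $V=w*|v|^2$ we get $|\sR_\lambda(Vv)|=|v|=\sR_\lambda(V|v|)$. The kernel of $\sR_\lambda$ is strictly positive, so $Vv$ has constant phase, and so does $v=\sR_\lambda(Vv)$.
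\end{proof}

\section{Structural properties of positive solutions}\label{sec:structure}

We begin with symmetry, for which we use moving planes in integral form \cite{CLO,MZ}.

\begin{proposition}\label{pr:sym}
Every positive solution $u$ is strictly positive and radially non-increasing. The centre of symmetry is the origin if $\alpha\in\R$, and some point of $\R^2$ if $\alpha=\infty$. In the first case $q_u>0$.
\end{proposition}

\begin{proof}
Put $V=w*u^2$ and $\cG=\cG_\lambda$. By \eqref{eq:res}, $u=q\,\cG+\cG*(Vu)$, with $q>0$ if $\alpha\in\R$ and $q=0$ otherwise. Thus $u$ is strictly positive and tends to zero at infinity. It is continuous, except at the origin when $q>0$.

Fix a unit vector $e$ and $\mu\in\R$, with $\mu>0$ if $\alpha\in\R$. Let $\Sigma_\mu:=\{x\cdot e>\mu\}$, let $x^\mu$ be the reflection of $x$ in $\partial\Sigma_\mu$, and put $g^\mu(x):=g(x^\mu)$. For $k\in\{w,\cG\}$ and $x,y\in\Sigma_\mu$, the kernel $k^\sharp(x,y):=k(x-y)-k(x-y^\mu)$ satisfies $0\leqslant k^\sharp\leqslant k(x-y)$, and $\cG^\sharp>0$. On $\Sigma_\mu$,
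\begin{equation*}\tag{a}\label{sym:a}
\begin{split}
V-V^\mu&=\int_{\Sigma_\mu}w^\sharp(\cdot,y)\big(u^2-(u^\mu)^2\big)(y)\,\ud y\,,\\
u-u^\mu&=q(\cG-\cG^\mu)+\int_{\Sigma_\mu}\cG^\sharp(\cdot,y)\big(Vu-V^\mu u^\mu\big)(y)\,\ud y\,,
\end{split}
\end{equation*}
and $\cG<\cG^\mu$ if $\mu>0$.

Let $\Omega_\mu:=\{x\in\Sigma_\mu:u>u^\mu\}$ and $g:=(u-u^\mu)\one_{\Omega_\mu}$. The first identity gives $V-V^\mu\leqslant2w*(ug)$ on $\Sigma_\mu$. On $\Omega_\mu$ we have $Vu-V^\mu u^\mu=Vg+u^\mu(V-V^\mu)$, and on $\Sigma_\mu\setminus\Omega_\mu$ we have $Vu-V^\mu u^\mu\leqslant u(V-V^\mu)$. In both cases $Vu-V^\mu u^\mu\leqslant\sK g$, whence
\[
0\leqslant g\leqslant\one_{\Omega_\mu}\,(\cG*\sK g)\,.
\]
If $\one_{\Omega_{\mu_n}}\to0$ almost everywhere, then the operator on the right tends to zero in norm, by Lemma \ref{le:compact}(ii). Therefore
\begin{equation*}\tag{b}\label{sym:b}
\one_{\Omega_{\mu_n}}\to0\ \text{ a.e.}\quad\Longrightarrow\quad\Omega_{\mu_n}=\emptyset\ \text{ for large }n\,.
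\end{equation*}
In particular $\Omega_\mu=\emptyset$ for large $\mu$. Let $\mu_0$ be the infimum of the admissible $\mu$ such that $\Omega_{\mu'}=\emptyset$ for all $\mu'\geqslant\mu$.

Suppose $\alpha\in\R$ and $\mu_0>0$. By continuity $u\leqslant u^{\mu_0}$ on $\Sigma_{\mu_0}$. Then \eqref{sym:a} gives first $V\leqslant V^{\mu_0}$ and next $u<u^{\mu_0}$ there. Hence $\one_{\Omega_\mu}\to0$ a.e.\ as $\mu\uparrow\mu_0$, and \eqref{sym:b} contradicts the definition of $\mu_0$. So $\mu_0=0$ for every $e$.

If $\alpha=\infty$, then $\mu_0>-\infty$, because $u$ is positive and vanishes at infinity. Now \eqref{sym:a} gives either $u<u^{\mu_0}$ on $\Sigma_{\mu_0}$, which is excluded as before, or $u\equiv u^{\mu_0}$. Every symmetry axis of $u$ passes through the centre of the smallest disc containing the maximum points of $u$. Taking this centre as the origin, we have again $\mu_0=0$ for every $e$.

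In both cases, if $|x|>|y|>0$, reflection in the bisector of $x$ and $y$ yields $u(x)\leqslant u(y)$. The claim follows by continuity.
\end{proof}

From now on, positive solutions are centred at the origin. Let $v\in H^2_\alpha$ be real and radial, and set
\[
F_v(r):=-2\pi r\,v'(r)\,,\qquad \ell(r):=\alpha-\frac1{2\pi}\log r\quad(\alpha\in\R)\,.
\]
Then $v\in C^1(0,\infty)$, and $-\Delta v=-\Delta_\alpha v+q_v\delta$ in the sense of distributions. Since $-\Delta_\alpha v\in L^2$, as $r\to0$ we have
\begin{equation}\label{eq:asy}
F_v(r)=q_v+\int_{B_r}(-\Delta_\alpha v)\,\ud x=q_v+O(r)\,,\qquad v(r)=q_v\ell(r)+O(r)\,.
\end{equation}
The second relation is for $\alpha\in\R$. It follows by integrating the first and using $\cG_\omega=\ell-\beta_\alpha(\omega)+o(1)$ and $f(0)=\beta_\alpha(\omega)q_v$. For $\alpha=\infty$, $v$ is bounded instead. Integrating $\langle-\Delta_\alpha v,v\rangle$ by parts outside $B_r$, we find
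\begin{equation}\label{eq:ren}
(-\Delta_\alpha)[v]=\lim_{r\downarrow0}\Big(\int_{|x|>r}|\nabla v|^2\,\ud x-q_v^2\,\ell(r)\Big)\,,
\end{equation}
where the last term is absent if $\alpha=\infty$.

We denote by $\cP$ the set of radial $v\in H^2_\alpha$ such that $v>0$ and $v'<0$ on $(0,\infty)$, and such that $q_v>0$ if $\alpha\in\R$.

\begin{lemma}\label{le:profile}
Let $u$ be a positive solution and $V=w*u^2$. Then $u\in\cP$, and $-u'/u$ lies between two positive constants for large $r$. In particular $u$ and $u'$ decay exponentially. Moreover, $V$ is radially non-increasing, $V\in C^1(0,\infty)$, $u\in C^3(0,\infty)$, and $\nabla V=w*\nabla(u^2)$ away from the origin.
\end{lemma}

\begin{proof}
As a convolution of symmetric decreasing functions, $V$ is symmetric decreasing. It tends to zero at infinity, since $w_R*u^2\in L^2$ and $w^R*u^2$ is uniformly small for large $R$. Let $\chi$ be a smooth cut-off supported in $B_\eps$ and equal to one near the origin. For $|x|>2\eps$,
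\begin{equation*}\tag{*}\label{prof:a}
V=(w\one_{\{|\cdot|\geqslant\eps\}})*(\chi u^2)+w*\big((1-\chi)u^2\big)\,.
\end{equation*}
Here $\chi u^2\in L^1$, while $(1-\chi)u^2$ is integrable, bounded, and uniformly continuous. So $V$ is continuous on $(0,\infty)$, and there
\begin{equation}\label{eq:ode}
F_u'=2\pi r\,(V-\lambda)\,u\,.
\end{equation}
We know that $F_u\geqslant0$. If $F_u(r_0)=0$, then $F_u'(r_0)=0$, that is, $V(r_0)=\lambda$. Then \eqref{eq:ode} makes $F_u$ negative for large $r$, which is impossible. Hence $u\in\cP$.

The function $y=-u'/u$ satisfies $y'=y^2-y/r+V-\lambda$. Thus $y^2-y-\lambda\leqslant y'\leqslant y^2-\lambda/2$ for large $r$. Since $y$ remains positive and finite, it must lie between $\sqrt{\lambda/2}$ and the positive root of $y^2-y-\lambda$. Together with \eqref{eq:asy}, this shows that $u^2\in W^{1,1}(\R^2)$, and that $\nabla((1-\chi)u^2)$ is bounded and uniformly continuous. So \eqref{prof:a} can be differentiated, and \eqref{eq:ode} gives $u\in C^3(0,\infty)$.
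\end{proof}

\section{The energy identity}\label{sec:key}

By \eqref{eq:W} there is a non-zero Radon measure $\nu$ on $(0,\infty)$ such that
\begin{equation}\label{eq:nu}
w=\int_0^\infty\one_{B_\rho}\,\ud\nu(\rho)\qquad\text{a.e.}
\end{equation}
For $a,b,\rho>0$ define $R,S$ by $\pi R^2=1/a$ and $\pi S^2=1/b$, and set
\[
I_\rho(a,b):=ab\,\big|\{(x,y)\in B_R\times B_S:|x-y|<\rho\}\big|\,.
\]
The concavity of $I_\rho$ is due to Delgadino, Yan, and Yao \cite{DYY}. We include the planar computation, as we need the Hessian.

\begin{lemma}\label{le:I}
The function $I_\rho$ is concave and of class $C^2$ on $(0,\infty)^2$. Its Hessian is negative definite where $|R-S|<\rho<R+S$. Moreover, with $U:=b\,\one_{B_S}*\one_{B_\rho}$,
\begin{equation}\label{eq:dI}
\partial_aI_\rho(a,b)=\int_{B_R}\big(U(x)-U(R)\big)\,\ud x\geqslant0\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $I_\rho=ab\,J$, and regard $J$ as a function of the areas $A=\pi R^2$, $B=\pi S^2$, $C=\pi\rho^2$. It is symmetric and homogeneous of degree two. The derivative $J_A=(\one_{B_S}*\one_{B_\rho})(R)$ is the area of the intersection of two discs of radii $S$ and $\rho$ whose centres are at distance $R$. As $\partial_aI_\rho=b(J-AJ_A)$, we get \eqref{eq:dI}.

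Define $\vartheta\in[0,\pi]$ by $\cos\vartheta=(R^2+S^2-\rho^2)/(2RS)$, with the right-hand side truncated to $[-1,1]$. Then $\partial_RJ_A=-2S\sin\vartheta$ and $\partial_SJ_A=2S\vartheta$. Hence $I_\rho$ is $C^2$, and
\[
J_{AA}=-\frac{S\sin\vartheta}{\pi R}\,,\qquad J_{BB}=-\frac{R\sin\vartheta}{\pi S}\,,\qquad J_{AB}=\frac\vartheta\pi\,.
\]
In the three regions where a triangle inequality for $R,S,\rho$ fails, $I_\rho$ equals $1$, $Ca$, or $Cb$, and its Hessian vanishes.

Otherwise, consider the triangle with sides $\rho,R,S$. Let $\vartheta,\vartheta_R,\vartheta_S$ be the opposite angles, and let $\tau=RS\sin\vartheta$ be twice its area. The formula for the area of a lens gives
\[
J_A=S^2\vartheta+\rho^2\vartheta_S-\tau\,,\quad J_B=R^2\vartheta+\rho^2\vartheta_R-\tau\,,\quad J_C=R^2\vartheta_S+S^2\vartheta_R-\tau\,.
\]
Using Euler's relation $2J=AJ_A+BJ_B+CJ_C$, we obtain
\[
\begin{split}
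\partial_a\partial_bI_\rho&=J-AJ_A-BJ_B+ABJ_{AB}=\tfrac12(CJ_C-AJ_A-BJ_B)+\pi R^2S^2\vartheta\\
&=\tfrac\pi2\,\tau\,(R^2+S^2-\rho^2)=\pi R^2S^2\sin\vartheta\cos\vartheta\,.
\end{split}
\]
Since $\partial_a^2I_\rho=bA^3J_{AA}$ and $\partial_b^2I_\rho=aB^3J_{BB}$,
\[
\mathrm{Hess}\,I_\rho=-\pi\sin\vartheta\begin{pmatrix}R^5/S&-R^2S^2\cos\vartheta\\-R^2S^2\cos\vartheta&S^5/R\end{pmatrix}.
\]
The last matrix has positive diagonal entries and determinant $R^4S^4\sin^2\vartheta>0$.
\end{proof}

For $v\in\cP$, let
\[
m_v(r):=\int_{B_r}\big(v(x)^2-v(r)^2\big)\,\ud x
\]
be the mass above the level $v(r)^2$. It is a $C^1$ diffeomorphism of $(0,\infty)$ onto $(0,\cM(v))$, and
\begin{equation}\label{eq:m}
m_v'=-\pi r^2(v^2)'=rF_v\,v\,,\qquad v^2=\int_0^\infty\frac{\one_{B_r}}{\pi r^2}\,\ud m_v(r)\,.
\end{equation}

Now fix a positive solution $u$, and $v\in\cP$ with $\cM(v)=\cM(u)$. Write $m=m_u$ and $F=F_u$, and let $T:=m_v^{-1}\circ m$. Define the positive functions of $r$
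\[
a:=\frac1{\pi r^2}\,,\quad\tilde a:=\frac1{\pi T^2}\,,\quad X:=\frac{r^2}{T^2}\,,\quad Y:=\frac{v(T)^2}{u^2}\,,\quad Z:=\frac{r^3T'}{T^3}\,.
\]
By the inequality of arithmetic and geometric means,
\[
\Phi:=\frac{X^3}{YZ}+Y+Z-3X\geqslant0\,.
\]
With $\mathbf a=(a(r),a(s))$ and $\tilde{\mathbf a}=(\tilde a(r),\tilde a(s))$, Lemma \ref{le:I} gives
\[
\cR_\rho(r,s):=I_\rho(\mathbf a)+\nabla I_\rho(\mathbf a)\cdot(\tilde{\mathbf a}-\mathbf a)-I_\rho(\tilde{\mathbf a})\geqslant0\,.
\]

\begin{proposition}\label{pr:key}
With the above notation,
\begin{equation}\label{eq:key}
\begin{split}
\cE(v)-\cE(u)&=\frac12\int_{\R^2}|\nabla u|^2\,\Phi\,\ud x+\frac1{8\pi}\Big(q_v^2\log\frac{q_v^2}{q_u^2}-q_v^2+q_u^2\Big)\\
&\qquad+\frac14\iiint\cR_\rho(r,s)\,\ud m(r)\,\ud m(s)\,\ud\nu(\rho)\,,
\end{split}
\end{equation}
where the term with the charges is absent if $\alpha=\infty$. All terms on the right are non-negative, and the last one is positive unless $v=u$.
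\end{proposition}

\begin{proof}
Let $V=w*u^2$, and set
\[
\kappa(r):=\int_{B_r}\big(V(x)-V(r)\big)\,\ud x\geqslant0\,,\qquad P(r):=\int_{B_r}\frac{|\nabla u|^2}{u^2}\,\ud x\,.
\]
By \eqref{eq:asy}, $P$ is finite and $F/u\to0$ as $r\to0$. We have $P'=F^2/(2\pi ru^2)$, and \eqref{eq:ode} gives $(F/u)'=2\pi r(V-\lambda)+P'$. Therefore
\begin{equation*}\tag{a}\label{key:a}
\frac Fu=P+\int_{B_r}(V-\lambda)\,\ud x\,,\qquad\text{and so}\qquad\kappa=\frac Fu-P-\frac{rF'}{2u}\,.
\end{equation*}

\emph{Step 1: a pointwise identity.} Differentiating $m_v(T)=m$ gives $TF_v(T)v(T)T'=rFu$, whence
\[
\frac{F_v(T)^2}{2\pi T}\,T'=\frac{F^2}{2\pi r}\,\frac{X^3}{YZ}\,.
\]
Introduce
\[
\Psi:=\frac{F^2X}{4\pi}-P\,v(T)^2\,.
\]
From $X'=2(X-Z)/r$ and $(v(T)^2)'=-\tilde a\,m'$ we get
\[
\Psi'=\frac{F^2}{2\pi r}(X-Y-Z)+\frac{FF'X}{2\pi}+P\,\tilde a\,m'\,.
\]
Since $\tilde a\,m'=XFu/(\pi r)$, it follows from \eqref{key:a} that
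\[
\frac{F^2}{2\pi r}(3X-Y-Z)-\Psi'=\tilde a\,m'\Big(\frac Fu-\frac{rF'}{2u}-P\Big)=\tilde a\,\kappa\,m'\,.
\]
Recall that $|\nabla v|^2\,\ud x=F_v^2\,\ud r/(2\pi r)$. Hence, for $0<r_0<r_1$,
\begin{equation*}\tag{b}\label{key:b}
\begin{split}
\int_{T(r_0)<|x|<T(r_1)}|\nabla v|^2\,\ud x&=\int_{r_0<|x|<r_1}|\nabla u|^2\,\Phi\,\ud x+\int_{r_0}^{r_1}\tilde a\,\kappa\,\ud m\\
&\qquad+\Psi(r_1)-\Psi(r_0)\,.
\end{split}
\end{equation*}

\emph{Step 2: the boundary terms.} As $r\to\infty$ we have $T\to\infty$. By Lemma \ref{le:profile}, $P=O(r^2)$, while $F$ and $\cM(u)-m$ decay exponentially. Also $\pi T^2v(T)^2\leqslant\cM(v)-m_v(T)=\cM(u)-m$. Thus $\Psi(r)\to0$.

Let now $r\to0$, and assume first $\alpha\in\R$. By \eqref{eq:asy} and \eqref{eq:m}, $m_v(r)\sim\frac12q_v^2r^2\ell(r)$, and likewise for $u$. So $q_v^2T^2\ell(T)\sim q_u^2r^2\ell(r)$. Taking logarithms gives $\ell(T)\sim\ell(r)$, and therefore
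\[
X\to\frac{q_v^2}{q_u^2}\,,\qquad\ell(T)-\ell(r)=\frac{\log X}{4\pi}\to\frac1{4\pi}\log\frac{q_v^2}{q_u^2}\,.
\]
In particular $F^2X\to q_v^2$. Since $V\in L^2_{\mathrm{loc}}$, \eqref{key:a} and \eqref{eq:asy} give $P=1/\ell(r)+O(r)$. Consequently
\[
P\,v(T)^2=q_v^2\,\frac{\ell(T)^2}{\ell(r)}+o(1)=q_v^2\,\ell(T)+q_v^2\big(\ell(T)-\ell(r)\big)+o(1)\,,
\]
that is,
\[
-\Psi(r)=q_v^2\,\ell(T(r))+\frac{q_v^2}{4\pi}\Big(\log\frac{q_v^2}{q_u^2}-1\Big)+o(1)\,.
\]

If $\alpha=\infty$, then $u$, $v$, and $V$ are bounded. Moreover $V(0^+)>\lambda$, because $F=\int_{B_r}(V-\lambda)u\,\ud x$ is positive. So $F$ is of exact order $r^2$, and $m$ of exact order $r^4$. As $m=m_v(T)\lesssim T^2$, we get $F^2X=O(r^2)$. Together with $P\to0$, this gives $\Psi(r)\to0$.

We now pass to the limit in \eqref{key:b}, using \eqref{eq:ren} and monotone convergence:
\begin{equation*}\tag{c}\label{key:c}
(-\Delta_\alpha)[v]=\int_{\R^2}|\nabla u|^2\,\Phi\,\ud x+\int_0^\infty\tilde a\,\kappa\,\ud m+\frac{q_v^2}{4\pi}\Big(\log\frac{q_v^2}{q_u^2}-1\Big)\,.
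\end{equation*}
Both integrands are non-negative, so both integrals are finite. The choice $v=u$ gives
\begin{equation*}\tag{d}\label{key:d}
(-\Delta_\alpha)[u]=\int_0^\infty a\,\kappa\,\ud m-\frac{q_u^2}{4\pi}\,.
\end{equation*}

\emph{Step 3: the non-linear term.} By \eqref{eq:nu}, \eqref{eq:m}, and Tonelli's theorem,
\[
\cD(v)=\iiint I_\rho(\tilde{\mathbf a})\,\ud m\,\ud m\,\ud\nu\,,\qquad\cD(u)=\iiint I_\rho(\mathbf a)\,\ud m\,\ud m\,\ud\nu\,.
\]
In the same way, \eqref{eq:dI} yields
\[
\iint(\partial_aI_\rho)(a(r),a(s))\,\ud m(s)\,\ud\nu(\rho)=\kappa(r)\,.
\]
The function $I_\rho$ is symmetric, $\partial_aI_\rho\geqslant0$, and both $a\kappa$ and $\tilde a\kappa$ are $\ud m$-integrable. We may therefore integrate $\cR_\rho$ term by term, and obtain
\begin{equation*}\tag{e}\label{key:e}
\cD(v)-\cD(u)=2\int_0^\infty(\tilde a-a)\,\kappa\,\ud m-\iiint\cR_\rho\,\ud m\,\ud m\,\ud\nu\,.
\end{equation*}
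Combining \eqref{key:c}, \eqref{key:d}, and \eqref{key:e} gives \eqref{eq:key}. The term with the charges is non-negative because $x\log x-x+1\geqslant0$.

\emph{Step 4: strictness.} If $v\ne u$, then $T$ is not the identity, by \eqref{eq:m}. By Lemma \ref{le:I}, $\cR_\rho(r,s)>0$ whenever $T(r)\ne r$ and $|r-s|<\rho<r+s$. For each $\rho$ these conditions define an open set of pairs $(r,s)$, which is non-empty: take $s=\max\{r,\rho\}$. Since $m'>0$ and $\nu\ne0$, the last term in \eqref{eq:key} is positive.
\end{proof}

\section{Uniqueness of positive solutions}\label{sec:unique}

Proposition \ref{pr:key} compares functions of equal mass. Applying it to multiples of solutions, we also obtain uniqueness at fixed frequency.

\begin{proposition}\label{pr:unique}
Let $u_1,u_2$ be centred positive solutions, with frequencies $\lambda_1,\lambda_2$ and masses $M_1,M_2$. If $M_1=M_2$, then $u_1=u_2$. If $M_1<M_2$, then $\lambda_1<\lambda_2$.
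\end{proposition}

\begin{proof}
If $M_1=M_2$ and $u_1\ne u_2$, Proposition \ref{pr:key} gives both $\cE(u_1)<\cE(u_2)$ and $\cE(u_2)<\cE(u_1)$, which is absurd.

Let $M_1<M_2$, and put $k_j:=(-\Delta_\alpha)[u_j]/M_j$ and $D_j:=\cD(u_j)/M_j^2$. Pairing \eqref{eq:S} with $u_j$ gives $\lambda_j=M_jD_j-k_j$. We apply Proposition \ref{pr:key} to $u=u_1$ and $v=(M_1/M_2)^{1/2}u_2\in\cP$, and then with the indices exchanged. The result is
\[
\tfrac12M_1(D_2-D_1)\leqslant k_2-k_1\leqslant\tfrac12M_2(D_2-D_1)\,.
\]
Hence $D_2\geqslant D_1$, and
\[
\lambda_2-\lambda_1\geqslant\tfrac12M_2(D_1+D_2)-M_1D_1\geqslant(M_2-M_1)D_1>0\,.\qedhere
\]
\end{proof}

By Propositions \ref{pr:exist}(i), \ref{pr:sym}, and \ref{pr:unique}, for each $\lambda>|e_\alpha|$ there is exactly one centred positive solution $Q_\lambda$. It minimises $\cW_\lambda$, and $M(\lambda)=\cM(Q_\lambda)$ is strictly increasing. If $\alpha\in\R$, Proposition \ref{pr:exist}(ii) shows that $M(\cdot)$ takes every positive value, and that the energy minimisers of mass $M(\lambda)$ are the functions $e^{\ii\theta}Q_\lambda$. In view of Lemma \ref{le:profile}, this proves the existence and uniqueness claims of Theorems \ref{th:main} and \ref{th:free}, parts (i) and (iii) of Theorem \ref{th:main}, and the surjectivity in part (ii).

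\begin{remark}\label{rem:sharp}
Theorem \ref{th:main} fails for radial $w\geqslant0$ that are not monotone. Let $w$ be the indicator function of $\{1-\eps<|x|<1+\eps\}$, with $\eps$ small.

Take for $v$ the sum of three equal smooth bumps, supported in discs of radius $\eps/2$ centred at the vertices of an equilateral triangle of side one. Then $\cD(v)=\frac23\cM(v)^2$, so $\inf\cW_\lambda\leqslant\sqrt{3/2}\,(\lambda+C_\eps)$.

Suppose instead that $|v|$ is radial. Pairs $(x,y)$ with both points in $B_{1/4}$ do not contribute to $\cD(v)$. Pairs with exactly one point in $B_{1/4}$ contribute at most $\frac12\cM(v)^2$. For the remaining pairs, $w(x-y)\neq0$ confines the cosine of the angle between $x$ and $y$ to an interval of length at most $32\eps$. They therefore contribute $O(\sqrt\eps)\cM(v)^2$. Thus $\cD(v)\leqslant\frac35\cM(v)^2$ for small $\eps$, and $\cW_\lambda(v)\geqslant\sqrt{5/3}\,(\lambda+e_\alpha)$.

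It follows that for large $\lambda$ no minimiser has radial modulus. As $\cW_\lambda$ is invariant under rotations, its minimisers cannot be the multiples of a single function.
\end{remark}

\section{Non-degeneracy}\label{sec:nondeg}

In this Section $u=Q_\lambda$, $V=w*u^2$, $m=m_u$, and all functions are real. For radial perturbations we linearise \eqref{eq:key}.

\begin{lemma}\label{le:rad}
If $\varphi\in H^1_\alpha\setminus\{0\}$ is radial and $\varphi\perp u$, then $L_+[\varphi]>0$.
\end{lemma}

\begin{proof}
For radial $\varphi\in H^1_\alpha$ define the continuous functions
\[
N(r):=\int_{B_r}u\varphi\,\ud x\,,\qquad\sigma(r):=-\frac2{\pi m'(r)}\Big(\frac{N(r)}{r^2}\Big)'\,.
\]
Let $H_{\rho,r,s}$ be the non-negative quadratic form $-\mathrm{Hess}\,I_\rho(a(r),a(s))$. We claim that, if $\varphi\perp u$,
\begin{equation*}\tag{*}\label{rad:a}
L_+[\varphi]\geqslant\frac14\iiint H_{\rho,r,s}\big[(\sigma(r),\sigma(s))\big]\,\ud m(r)\,\ud m(s)\,\ud\nu(\rho)\,.
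\end{equation*}

Suppose first that $\varphi=\phi+cu$, with $c\in\R$ and $\phi\in C_c^\infty(\R^2\setminus\{0\})$ radial. Let $v_\eps$ be the positive multiple of $u+\eps\varphi$ that has mass $\cM(u)$. For small $\eps$ we have $v_\eps\in\cP$, and $v_\eps=u+\eps\varphi+O(\eps^2)$ in $H^1_\alpha$ because $\varphi\perp u$. Since $u$ is a critical point of $\cE+\frac\lambda2\cM$,
\[
\cE(v_\eps)-\cE(u)=\tfrac12\eps^2L_+[\varphi]+o(\eps^2)\,.
\]
The function $m_{v_\eps}(r)$ is $C^1$ in $(\eps,r)$, and its $\eps$-derivative at $\eps=0$ is $2N-rN'$. By the implicit function theorem, for each $r$,
\[
T_\eps(r)=r-\eps\,\frac{2N-rN'}{m'}+o(\eps)\,,\qquad\tilde a_\eps(r)=a(r)+\eps\,\sigma(r)+o(\eps)\,.
\]
Hence $\eps^{-2}\cR_\rho(r,s)\to\frac12H_{\rho,r,s}[(\sigma(r),\sigma(s))]$ pointwise. Now \eqref{eq:key} and Fatou's lemma give \eqref{rad:a}.

The functions $\phi+cu$ are dense in the radial subspace of $H^1_\alpha$. Indeed, $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1(\R^2)$, and $q_u\ne0$ when $\alpha\in\R$. This class of functions is preserved by the orthogonal projection onto $u^\perp$. Convergence of radial functions in $H^1_\alpha$ implies pointwise convergence of the corresponding $\sigma$. So a second application of Fatou's lemma proves \eqref{rad:a} in general.

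If $L_+[\varphi]\leqslant0$, then \eqref{rad:a} forces $\sigma\equiv0$, by the argument of Step 4 in Proposition \ref{pr:key}. Thus $N$ is a multiple of $r^2$. Being bounded, $N$ vanishes, and so $\varphi=0$.
\end{proof}

For the other angular sectors we use a standard ground state substitution (compare \cite{Lenzmann}), carried out on a half-plane.

\begin{lemma}\label{le:odd}
If $\varphi\in H^1_\alpha$ is odd in $x_2$, then $L_+[\varphi]\geqslant0$. Equality implies $\varphi=0$ if $\alpha\in\R$, and $\varphi\in\R\,\partial_2u$ if $\alpha=\infty$.
\end{lemma}

\begin{proof}
An odd $\varphi$ has zero charge, so its restriction to $\Sigma:=\{x_2>0\}$ belongs to $H^1_0(\Sigma)$. By Lemma \ref{le:profile}, $z:=-\partial_2u$ is positive and $C^2$ on $\Sigma$. Differentiating \eqref{eq:S} there gives
\[
(-\Delta+\lambda-V)z=2u\,\big(w*(uz)\big)=2u\int_\Sigma w^\sharp(\cdot,y)\,u(y)z(y)\,\ud y\,,
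\]
where $w^\sharp\geqslant0$ is the symmetric kernel from the proof of Proposition \ref{pr:sym}. If $\varphi|_\Sigma\in C_c^\infty(\Sigma)$ and $\zeta:=\varphi/z$, integration by parts yields
\[
\begin{split}
\tfrac12L_+[\varphi]&=\int_\Sigma z^2|\nabla\zeta|^2\,\ud x\\
&\qquad+\iint_{\Sigma\times\Sigma}w^\sharp(x,y)\,(uz)(x)\,(uz)(y)\,\big(\zeta(x)-\zeta(y)\big)^2\,\ud x\,\ud y\,.
\end{split}
\]
By density and Fatou's lemma, $L_+[\varphi]\geqslant2\int_\Sigma z^2|\nabla(\varphi/z)|^2\,\ud x$ for every odd $\varphi$. So $L_+[\varphi]=0$ implies that $\varphi$ is a multiple of $z$. When $\alpha\in\R$, \eqref{eq:asy} gives $z\sim q_ux_2/(2\pi|x|^2)$ at the origin, and hence $z\notin L^2$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{th:main} and \ref{th:free}]
Expand $\varphi\in H^1_\alpha$ into its radial part and its angular Fourier components $f_k(r)\cos k\vartheta$ and $g_k(r)\sin k\vartheta$, $k\geqslant1$. The series converges in $H^1_\alpha$. Its terms are orthogonal for the form of $L_+$, which is continuous and $O(2)$-invariant. Each non-radial term is odd with respect to some line through the origin. By Lemmas \ref{le:rad} and \ref{le:odd}, $L_+[\varphi]\geqslant0$ for all $\varphi\perp u$. Equality holds only for $\varphi=0$ if $\alpha\in\R$, and only for $\varphi\in\mathrm{span}\{\partial_1u,\partial_2u\}$ if $\alpha=\infty$.

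Since $L_+[u]=-2\cD(u)<0$, the Morse index is one. Every $\varphi\in\ker L_+$ is orthogonal to $u$. Otherwise $u-c\varphi\perp u$ for some $c$, while $L_+[u-c\varphi]=L_+[u]<0$. This determines $\ker L_+$; for $\alpha=\infty$, note that $L_+\partial_ju=0$ by translation invariance.

Next we consider $L_-$. By Lemma \ref{le:compact}(i), the supremum $\Lambda>0$ of $\langle V\varphi,\varphi\rangle/\|\varphi\|_\lambda^2$ is attained. Every maximiser solves $\Lambda\varphi=\sR_\lambda(V\varphi)$, and its modulus is again a maximiser. As in Proposition \ref{pr:exist}, it therefore has a strict sign. Pairing the equation with $Vu$ gives $\Lambda=1$. Hence $L_-[\varphi]>0$ for every non-zero $\varphi\perp u$.

Let $\alpha\in\R$, and suppose that $\varphi_n\perp u$, $\|\varphi_n\|_\lambda=1$, and $L_\pm[\varphi_n]\to0$. By Lemma \ref{le:compact}(i), any weak limit $\varphi$ is non-zero and satisfies $\varphi\perp u$ and $L_\pm[\varphi]\leqslant0$. This is impossible, and Theorem \ref{th:main}(iv) is proved.

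It remains to study the dependence on $\lambda$. If $\lambda_n\to\lambda$, then $\cW_{\lambda_n}/\cW_\lambda\to1$ uniformly. So $Q_{\lambda_n}/\cD(Q_{\lambda_n})^{1/4}$ is a minimising sequence for $\cW_\lambda$, and $\cD(Q_{\lambda_n})=(\min\cW_{\lambda_n})^2\to\cD(Q_\lambda)$. Proposition \ref{pr:exist}(i) and uniqueness give $Q_{\lambda_n}\to Q_\lambda$ in $H^1_\alpha$.

The map $(\lambda,v)\mapsto v-\sR_\lambda((w*v^2)v)$ is smooth on the radial subspace of $H^1_\alpha$. Its $v$-derivative at $Q_\lambda$ is $1-\sR_\lambda\sK$. This operator is injective on radial functions, and $\sR_\lambda\sK$ is compact by Lemma \ref{le:compact}(i). By the implicit function theorem, the continuous curve $\lambda\mapsto Q_\lambda$ is smooth.

Finally, $\xi:=\partial_\lambda Q_\lambda$ is radial and solves $L_+\xi=-Q_\lambda$. Thus $\xi\ne0$ and $L_+[\xi]=-\langle Q_\lambda,\xi\rangle=-\frac12M'(\lambda)$. By Lemma \ref{le:rad}, $M'(\lambda)\ne0$. As $M$ is increasing, $M'(\lambda)>0$.
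\end{proof}

\section{Global well-posedness and stability in the energy space}\label{sec:dyn}

We use the local theory of \cite[Theorem 1.2]{GMS}. For $\alpha$ and $w$ as in Theorem \ref{th:dyn} and every $\psi_0\in H^1_\alpha$, equation \eqref{eq:H} has a unique maximal solution $\psi\in C([0,T_{\max}),H^1_\alpha)$ with $\psi(0)=\psi_0$. It depends continuously on $\psi_0$ and conserves $\cM$ and $\cE$. If $T_{\max}<\infty$, then $\|\psi(t)\|_{H^1_\alpha}\to\infty$ as $t\uparrow T_{\max}$.

\begin{proof}[Proof of Theorem \ref{th:dyn}]
(i) Let $M=\cM(\psi_0)>0$. The conservation laws and Lemma \ref{le:basic}(i), with $\eps=1/M$, give
\[
\begin{split}
\|\psi(t)\|_{H^1_\alpha}^2&=2\cE(\psi_0)+(1-e_\alpha)M+\tfrac12\cD(\psi(t))\\
&\leqslant2\cE(\psi_0)+(1-e_\alpha)M+\tfrac12C_\eps M^2+\tfrac12\|\psi(t)\|_{H^1_\alpha}^2\,.
\end{split}
\]
So the norm is uniformly bounded, and $T_{\max}=\infty$.

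(ii) Let $u=Q_\lambda$, $\mathcal S:=\cE+\frac\lambda2\cM$, and $d(v):=\inf_\theta\|v-e^{\ii\theta}u\|_{H^1_\alpha}$. For $v$ with $d(v)$ small, choose $\theta$ such that $\langle e^{-\ii\theta}v,u\rangle>0$. Write $e^{-\ii\theta}v-u=\varphi=\varphi_1+\ii\varphi_2$, with $\varphi_1,\varphi_2$ real. Then $\varphi_2\perp u$. This $\theta$ minimises $\|v-e^{\ii\theta}u\|_{L^2}$, which implies $d(v)\leqslant\|\varphi\|_{H^1_\alpha}\lesssim d(v)$. Moreover,
\[
\begin{split}
\mathcal S(v)-\mathcal S(u)&=\tfrac12L_+[\varphi_1]+\tfrac12L_-[\varphi_2]+O\big(\|\varphi\|_{H^1_\alpha}^3\big)\,,\\
2\langle\varphi_1,u\rangle&=\cM(v)-\cM(u)-\|\varphi\|_{L^2}^2\,.
\end{split}
\]
By Theorem \ref{th:main}(iv), there are $c,C>0$ such that
\[
L_+[\varphi_1]+L_-[\varphi_2]\geqslant c\|\varphi\|_{H^1_\alpha}^2-C\langle\varphi_1,u\rangle^2\,.
\]
Hence there are $c_1,C_1,d_0>0$ such that, whenever $d(v)\leqslant d_0$,
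\[
c_1\,d(v)^2\leqslant\mathcal S(v)-\mathcal S(u)+C\big(\cM(v)-\cM(u)\big)^2\leqslant C_1\,d(v)^2\,.
\]
The middle expression is conserved by the flow, and $t\mapsto d(\psi(t))$ is continuous. If $(C_1/c_1)^{1/2}d(\psi_0)<d_0$, it follows that $d(\psi(t))\leqslant(C_1/c_1)^{1/2}d(\psi_0)$ for all $t\geqslant0$.
\end{proof}

\end{document}
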